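\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title{Generators of ideals with partially linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lower bound conjectured by Yang for the number of generators of an
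$\fm$-primary ideal whose minimal free resolution is linear for $p$ steps. The
bound holds in every dimension, degree, and characteristic, and we determine the
parameters for which it is sharp. It follows from stronger bounds on the first
$p+1$ Betti numbers of an ideal of arbitrary height. The proof compares a pure
diagram with a complex assembled from tensor products of the linear part of the
resolution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S=\Bbbk[x_0,\dots,x_n]$ be a polynomial ring over a field, with homogeneous
maximal ideal $\fm$. Let $I$ be an ideal generated by $\mu(I)$ linearly independent
forms of degree $d\geq 1$, and write the minimal free resolution of $S/I$ as
\[
0\gets S/I\gets S\gets F_1\gets F_2\gets\cdots .
\]
The resolution of $I$ is \defi{linear for $p$ steps} if $F_j$ is generated in degree
$d+j-1$ for $1\leq j\leq p+1$. Suppose that $I$ is $\fm$-primary. For $p=0$ the
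condition is empty, and $n+1$ generators suffice. For $p=n$ it forces $I=\fm^d$,
which needs $\binom{n+d}{d}$ generators. How many generators are needed between
these extremes?

Eisenbud, Huneke, and Ulrich gave a general lower bound, and a sharp one for
$p=n-1$ \cite[Propositions~7.11 and~11.1]{EHU}. Yang
\cite[Conjecture~1.3]{Yang1} conjectured that $\mu(I)$ is always at least
\[
N(n,p,d):=\binom{p+d}{p}+(n-p)\binom{p+d-1}{p}.
\]
He proved this over $\mathbb C$ when $p=1$ and when $d=2$ \cite[Theorem~D]{Yang1}.
This left open the range $d\geq 3$, $2\leq p\leq n-2$, where two weaker bounds are
available over $\mathbb C$:
\begin{equation}\label{eqn:known}
\mu(I)\geq\binom{p+d}{p}+(n-p)(p+1)
\qquad\text{and}\qquad
\binom{\mu(I)+t-1}{t}\geq\binom{td+n}{n},
\end{equation}
with $t=\lceil n/p\rceil$. The first is the general bound of \cite{EHU}; see also
\cite[Theorem~E]{Yang1}. The second follows from the equality $I^t=\fm^{td}$, which
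was conjectured in \cite{EHU} and proved in \cite{Yang2}.

We prove the conjectured inequality for all $n$, $p$, and $d$.

\begin{theorem}\label{thm:main}
Let $I\subseteq\Bbbk[x_0,\dots,x_n]$ be an $\fm$-primary ideal generated in degree
$d$ whose resolution is linear for $p$ steps, where $0\leq p\leq n$. Then
\[
\mu(I)\geq N(n,p,d).
\]
The inequality is strict if $d\geq 2$ and $1\leq p\leq n-2$. For all other values
of $(n,p,d)$ it is attained, provided that $\Bbbk$ is infinite.
\end{theorem}

Yang states his conjecture for the larger class of ideals that are \defi{virtually
linear for $p$ steps}, in which the linear strand need only become exact in the
relevant positions after sheafification. We do not prove that version.
Theorem~\ref{thm:main} settles it for the ideals studied in \cite{EHU}, and
Remark~\ref{rmk:virtual} explains how the two classes differ.

\subsection*{Betti numbers in the linear strand}
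For integers $0<e_1<\dots<e_c$, set
\begin{equation}\label{eqn:pure}
\pi_i(e):=\prod_{\substack{1\leq j\leq c\\ j\neq i}}\frac{e_j}{|e_j-e_i|}.
\end{equation}
By the Herzog--K\"uhl equations \cite{HK}, the vector $(1,\pi_1(e),\dots,\pi_c(e))$
is proportional to the Betti numbers of any Cohen--Macaulay module with a pure
resolution in degrees $(0,e_1,\dots,e_c)$. It turns out that $N(n,p,d)=\pi_1(e)$ for
\[
e=\bigl(d,\ d+1,\ \dots,\ d+p,\ 2d+p,\ 3d+p,\ \dots,\ (n-p+1)d+p\bigr).
\]
Theorem~\ref{thm:main} is one of a family of comparisons with such pure diagrams,
valid for ideals of any height.

\begin{theorem}\label{thm:strand}
Let $I\subseteq S$ be an ideal of height $c$ generated in degree $d$ whose
resolution is linear for $p$ steps, where $0\leq p\leq c-1$. Let $r$ be an integer
with $\frac{c}{p+1}\leq r\leq c-p$, and put
\begin{equation}\label{eqn:degrees}
e_j:=j+(d-1)\min\bigl\{r,\max\{1,j-p\}\bigr\}\qquad\text{for }1\leq j\leq c.
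\end{equation}
Then $\rank F_i\geq\pi_i(e)$ for $1\leq i\leq p+1$. In particular,
\begin{equation}\label{eqn:mu}
\mu(I)\geq\binom{d+p-1}{d-1}\binom{r(d-1)+c}{d}\Big/\binom{rd+p-1}{d-1}.
\end{equation}
\end{theorem}

The largest value of $r$ gives Yang's bound, and the smallest gives the strongest
inequality. In the first open case $(n,p,d)=(4,2,3)$, the bounds
\eqref{eqn:known} give $16$ and $20$, the conjecture predicts $22$, and
\eqref{eqn:mu} gives $24$.

If $S/I$ were Cohen--Macaulay and each $F_j$ were known to be generated in degrees
at most $e_j$, then Theorem~\ref{thm:strand} would follow from the
Boij--S\"oderberg decomposition \cite{BS,ES}. Already for $j=p+2$, this degree bound
is the subadditivity question raised in \cite[Remark~1.2]{Yang1}. Our proof avoids
it. In \S\ref{sec:extension} we discard the resolution beyond its linear part and
replace it by tensor products of the linear terms, whose degrees we know. The
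resulting complex need not be exact, even after sheafification. In
\S\ref{sec:comparison} we show that it nevertheless has the one vanishing property
needed for a comparison with a pure diagram. The theorems are deduced in
\S\ref{sec:bounds}.

Three ingredients come from earlier work. Multiplying elements of a resolution by
means of the comparison theorem is standard; see \cite{BE}. Testing a complex against
a line bundle on a product of projective lines comes from the pairing of Eisenbud
and Schreyer \cite{ES}, developed further by Eisenbud and Erman \cite{EE}.
Grothendieck vanishing for tensor powers of the linear strand is used by Yang in
\cite{Yang2}.

\subsection*{Notation}
Complexes are indexed homologically and vanish in negative positions. Maps of graded
modules preserve degrees. For a complex $X$, we write $X_{\leq q}$ for the subcomplex
consisting of the terms $X_0,\dots,X_q$. A sheaf $\cE$ placed in position $q$ is
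denoted $\cE[q]$, so that its hypercohomology is $\HH^l(\cE[q])=H^{l+q}(\cE)$. The
sheafification of a complex $X$ of graded modules is $\widetilde X$.

\section{Extension of a truncated resolution by tensor products}
\label{sec:extension}

In this section $I\subseteq\fm$ is any homogeneous ideal and $F$ is the minimal free
resolution of $S/I$, with $F_0=S$. Fix $q\geq 1$ and set $C:=F_{\leq q}$.

In position $j$, a tensor power of $C$ may involve products of as many as $j$ of the
modules $F_1,\dots,F_q$. The next result uses the exactness of $F$ to lower this
number.

\begin{proposition}\label{prop:extension}
For each $r\geq 1$ there are a bounded complex $X^r$ of finitely generated graded
free modules and a chain map $\alpha^r\colon C^{\otimes r}\to X^r$ with the following
properties.
\begin{itemize}
\item[(i)] We have $X^r_{\leq q}=C$, and $\alpha^r$ is the identity of $S$ in
position $0$.
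\item[(ii)] For $j>q$, the module $X^r_j$ is a direct sum of modules
$F_{a_1}\otimes\dots\otimes F_{a_s}$, where
\[
1\leq a_l\leq q,\qquad a_1+\dots+a_s=j,\qquad s\leq\min\{r,\,j-q+1\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take $X^1=C$ and let $\alpha^1$ be the identity. Suppose that $X^r$ and $\alpha^r$
have been constructed, and put $Y:=C\otimes X^r$. Then $Y$ is a complex of graded
free modules, $Y_0=S$, and the image of $Y_1=F_1\oplus F_1$ in $Y_0$ is $I$. Since
$F$ is a resolution of $S/I$, the comparison theorem extends the identity of $S$ to
a chain map $\nu\colon Y\to F$.

Let $X^{r+1}$ be the sequence
\[
F_0\xleftarrow{\ \partial^F\ }\cdots\xleftarrow{\ \partial^F\ }F_q
\xleftarrow{\ \nu_q\partial^Y\ }Y_{q+1}\xleftarrow{\ \partial^Y\ }Y_{q+2}
\xleftarrow{\ \partial^Y\ }\cdots .
\]
It is a complex, because
$\partial^F\nu_q\partial^Y=\nu_{q-1}\partial^Y\partial^Y=0$ and
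$\nu_q\partial^Y\partial^Y=0$. There is a chain map $Y\to X^{r+1}$ given by $\nu$ in
positions at most $q$ and by the identity in higher positions. We define
$\alpha^{r+1}$ as the composite
\[
C\otimes C^{\otimes r}\xrightarrow{\ 1\otimes\alpha^r\ }Y\longrightarrow X^{r+1}.
\]
Property (i) holds by construction.

For (ii), let $j>q$. Then $X^{r+1}_j$ is the direct sum of the modules
$F_a\otimes X^r_b$ with $a+b=j$ and $0\leq a\leq q$. If $b\leq q$, then $a$ and $b$
are both positive, and this summand is $F_a\otimes F_b$. It has two factors, and
$2\leq\min\{r+1,j-q+1\}$. If $b>q$ and $a=0$, then the summand is $X^r_j$, which has
the required form by induction. If $b>q$ and $a\geq1$, then it is a sum of products
whose number of factors is at most
\[
1+\min\{r,\,b-q+1\}\leq\min\{r+1,\,j-q+1\}.\qedhere
\]
\end{proof}

\begin{remark}
The map $\nu$ is chosen separately at each stage. No associativity or commutativity
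is required of it, so $F$ need not carry the structure of a differential graded
algebra.
\end{remark}

\section{Comparison with a pure diagram}
\label{sec:comparison}

Fix $c\geq 1$ and let $Z:=(\PP^1)^{c-1}$. For a sheaf $\cT$ on $Z$ and an integer
$a$, we abbreviate $\cT\otimes\cO_Z(a,\dots,a)$ to $\cT(a)$. The following inequality
is a form of the Eisenbud--Schreyer pairing in which the complex is not assumed to be
exact.

\begin{proposition}\label{prop:comparison}
Let $0<e_1<\dots<e_c$ be integers and let $1\leq i\leq c$. Let $\cX$ be a bounded
complex of vector bundles on $Z$ with $\cX_0=\cO_Z$. Assume the following.
\begin{itemize}
\item[(i)] For $1\leq j\leq i$, the bundle $\cX_j$ is a direct sum of copies of
$\cO_Z(-e_j)$.
\item[(ii)] For $i<j\leq c$, the bundle $\cX_j$ is a direct sum of line bundles
$\cO_Z(-a)$ with $a\leq e_j$.
\item[(iii)] For every line bundle $\cT$, the map $H^0(\cT)\to\HH^0(\cX\otimes\cT)$
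induced by the inclusion $\cX_0\subseteq\cX$ is zero.
\end{itemize}
Then $\rank\cX_i\geq\pi_i(e)$.
\end{proposition}

\begin{proof}
Let $\cT$ be a line bundle. For each $j\geq 1$, the short exact sequence
$0\to\cX_{\leq j-1}\to\cX_{\leq j}\to\cX_j[j]\to0$ gives an exact sequence
\[
H^{j-1}(\cX_j\otimes\cT)\longrightarrow\HH^0(\cX_{\leq j-1}\otimes\cT)
\xrightarrow{\ \gamma_j\ }\HH^0(\cX_{\leq j}\otimes\cT).
\]
By (iii), the composite of all the $\gamma_j$ is zero. The dimension of the kernel
of a composite is at most the sum of the dimensions of the kernels of its factors.
Hence
\begin{equation}\label{eqn:kernels}
h^0(\cT)\leq\sum_{j\geq1}h^{j-1}(\cX_j\otimes\cT).
\end{equation}

We now choose $\cT$ so that only the $i$th summand survives. Let
$z_1<\dots<z_{c-1}$ be the integers $e_j$ with $j\neq i$, and set
\[
\cT:=\cO_Z(z_1-1,\dots,z_{c-1}-1).
\]
By the K\"unneth formula, the cohomology of $\cT(-a)$ has total dimension
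$\prod_l|z_l-a|$, and it is concentrated in cohomological degree
$\#\{l\mid z_l<a\}$. In particular, $h^0(\cT)=\prod_{j\neq i}e_j$.

Consider the $j$th summand of \eqref{eqn:kernels}. If $j<i$, then $e_j=z_j$, so
$\cT(-e_j)$ has no cohomology and the summand is zero by (i). If $i<j\leq c$ and
$a\leq e_j=z_{j-1}$, then at most $j-2$ of the $z_l$ are smaller than $a$. Thus
$H^{j-1}(\cT(-a))=0$, and the summand is zero by (ii). If $j>c$, then it is zero
because $j-1>\dim Z$. Therefore \eqref{eqn:kernels} reads
\[
\prod_{j\neq i}e_j\leq\rank\cX_i\cdot\prod_{j\neq i}|e_j-e_i|.\qedhere
\]
\end{proof}

The complexes of \S\ref{sec:extension} satisfy the third hypothesis once $r$ is large
enough.

\begin{lemma}\label{lem:vanishing}
Let $I$, $q$, and $X^r$ be as in Proposition~\ref{prop:extension}, with $rq\geq c$.
Let $\phi\colon Z\to\PP^n$ be a morphism whose image does not meet $V(I)$, and set
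$\cX:=\phi^*\widetilde{X^r}$. Then the map $H^0(\cT)\to\HH^0(\cX\otimes\cT)$ is zero
for every line bundle $\cT$ on $Z$.
\end{lemma}

\begin{proof}
Away from $V(I)$, the complex $\widetilde F$ is a bounded exact complex of vector
bundles, so it is locally split. The same is then true of $\phi^*\widetilde F$. It
follows that $\cE:=\ker(\phi^*\widetilde F_q\to\phi^*\widetilde F_{q-1})$ is a vector
bundle and that $\cE[q]\to\phi^*\widetilde C$ is a quasi-isomorphism. Both complexes
are bounded and consist of vector bundles, so $(\phi^*\widetilde C)^{\otimes r}$ is
quasi-isomorphic to $\cE^{\otimes r}[rq]$. Since $rq>\dim Z$, we obtain
\[
\HH^0\bigl((\phi^*\widetilde C)^{\otimes r}\otimes\cT\bigr)
=H^{rq}(\cE^{\otimes r}\otimes\cT)=0.
\]
By Proposition~\ref{prop:extension}(i), the inclusion $S=X^r_0\subseteq X^r$ factors
as $S\to C^{\otimes r}\to X^r$. Hence the map in the statement factors through this
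zero group.
\end{proof}

\section{Lower bounds for the linear strand}
\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:strand}]
Extending $\Bbbk$ changes neither the height of $I$ nor its graded Betti numbers, so
we may assume that $\Bbbk$ is infinite. Since $I$ has height $c$, there is a linear
subspace $\PP^{c-1}\subseteq\PP^n$ that does not meet $V(I)$. Identify it with the
space of binary forms of degree $c-1$. Multiplication of linear forms then defines a
morphism
\[
\phi\colon Z=(\PP^1)^{c-1}\longrightarrow\PP^{c-1}\subseteq\PP^n
\qquad\text{with}\qquad\phi^*\cO_{\PP^n}(1)=\cO_Z(1).
\]

Apply Proposition~\ref{prop:extension} with $q=p+1$, and put
$\cX:=\phi^*\widetilde{X^r}$. The sequence \eqref{eqn:degrees} is positive and
strictly increasing. We check the hypotheses of Proposition~\ref{prop:comparison} for
this sequence and any $i\leq p+1$.

For $1\leq j\leq p+1$, the module $X^r_j=F_j$ is generated in degree $d+j-1=e_j$. For
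$p+1<j\leq c$, each summand $F_{a_1}\otimes\dots\otimes F_{a_s}$ of $X^r_j$ is
generated in degree
\[
\sum_{l=1}^s(d+a_l-1)=j+s(d-1)\leq j+(d-1)\min\{r,j-p\}=e_j.
\]
This gives hypotheses (i) and (ii). Hypothesis (iii) follows from
Lemma~\ref{lem:vanishing}, because $r(p+1)\geq c$. We conclude that
$\rank F_i\geq\pi_i(e)$.

It remains to compute $\pi_1(e)$. As $p+r\leq c$, the sequence $e$ consists of the
three consecutive blocks
\[
d,\ d+1,\ \dots,\ d+p;\qquad 2d+p,\ 3d+p,\ \dots,\ rd+p;\qquad
rd+p+1,\ \dots,\ r(d-1)+c,
\]
of which the last two may be empty. The product of the factors $e_j/(e_j-d)$ with
$j\neq1$ simplifies on each block, and we get
\begin{equation}\label{eqn:blocks}
\pi_1(e)=\binom{d+p}{p}\cdot\frac{rd+p}{d+p}\cdot
\binom{r(d-1)+c}{d}\Big/\binom{rd+p}{d}.
\end{equation}
The identity $\binom{a}{d}=\frac{a}{d}\binom{a-1}{d-1}$, for $a=d+p$ and for
$a=rd+p$, turns this into the right side of \eqref{eqn:mu}.
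\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $c=n+1$. The value $r=n-p+1$ is allowed in Theorem~\ref{thm:strand}, since
$r(p+1)-c=(n-p)p\geq0$. For this value the third block is empty, and
\eqref{eqn:blocks} gives
\[
\mu(I)\geq\binom{d+p}{p}\Bigl(1+\frac{(n-p)d}{d+p}\Bigr)
=\binom{d+p}{p}+(n-p)\binom{d+p-1}{p}=N(n,p,d).
\]

Next suppose that $d\geq2$ and $1\leq p\leq n-2$. Then $r=n-p$ is also allowed,
since $r(p+1)-c=(n-p-1)p-1\geq0$. Passing to this value lowers $e_c$ by $d-1$ and
leaves the other $e_j$ unchanged. The function $a\mapsto a/(a-d)$ is strictly
decreasing for $a>d$, so $\pi_1(e)$ strictly increases. Hence $\mu(I)>N(n,p,d)$.

Finally, we recall the standard ideals that attain the bound in the remaining cases.
If $d=1$ or $p=n$, take $I=\fm^d$. If $p=0$, take $I=(x_0^d,\dots,x_n^d)$. Now let
$p=n-1\geq1$ and $d\geq2$, with $\Bbbk$ infinite. Choose points
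$P_1,\dots,P_m\in\Bbbk^{n+1}$ such that evaluation gives an isomorphism
$S_{d-1}\to\Bbbk^m$. The functional $f\mapsto\sum_l f(P_l)$ on $S_{2d-2}$ defines an
Artinian Gorenstein algebra $S/I$ of socle degree $2d-2$. It induces a nondegenerate
pairing on $S_{d-1}$, so $I_{d-1}=0$.

Thus $F_j$ is generated in degrees at least $d+j-1$ for $1\leq j\leq n$. The
resolution is self-dual with $F_{n+1}=S(-2d-n+1)$, so these degrees are also at most
\[
(2d+n-1)-(d+n-j)=d+j-1.
\]
Therefore the resolution of $I$ is linear for $n-1$ steps. By the symmetry of the
Hilbert function of $S/I$,
\[
\mu(I)=\dim S_d-\dim S_{d-2}=\binom{n+d-1}{n-1}+\binom{n+d-2}{n-1}=N(n,n-1,d).
\qedhere
\]
\end{proof}

\begin{example}
Let $(n,p,d)=(4,1,2)$, so that $N(n,p,d)=9$. With $r=3$, the degree sequence is
$e=(2,3,5,7,8)$, and
\[
\mu(I)\geq\frac31\cdot\frac53\cdot\frac75\cdot\frac86=\frac{28}{3}.
\]
So a linearly presented $\fm$-primary ideal of quadrics in five variables has at
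least $10$ generators. This is optimal. The ideal of a general complex canonical
curve of genus $7$ is generated by $10$ quadrics and is linearly presented
\cite{Schreyer}, and the same holds for an Artinian reduction.
\end{example}

\begin{remark}[The size of the improvement]
Fix $p$ and $d$, take $c=n+1$ and $r=\lceil c/(p+1)\rceil$, and let $n\to\infty$. By
\eqref{eqn:blocks},
\[
\frac{\pi_1(e)}{N(n,p,d)}\longrightarrow\frac{(1+p/d)^d}{p+1}.
\]
This limit exceeds $1$ when $p\geq1$ and $d\geq2$, and it tends to $\exp(p)/(p+1)$ as
$d\to\infty$. For instance, $N(19,3,5)=616$, while \eqref{eqn:mu} with $r=5$ gives
$\mu(I)\geq1313$.
\end{remark}

\begin{remark}[Virtually linear ideals]\label{rmk:virtual}
Lemma~\ref{lem:vanishing} uses only the exactness of a complex of sheaves. The map
$\nu$ in Proposition~\ref{prop:extension}, however, requires exactness of the complex
of modules, and this requirement cannot be dropped. Over $\mathbb C$, the
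coefficients of $(x_0+x_1u+\dots+x_nu^n)^d$ generate an $\fm$-primary ideal with
$nd+1=N(n,1,d)$ generators that is virtually linear for one step; see
\cite[Theorem~B]{BFL} and \cite[Example~1.4]{Yang1}. For $n\geq3$ and $d\geq2$ it
violates the strict inequality of Theorem~\ref{thm:main}. So
Theorem~\ref{thm:strand} does not extend to virtually linear ideals as stated.
Yang's conjecture in its virtual form asserts that the case $c=n+1$, $r=c-p$ of
\eqref{eqn:mu} does extend.
\end{remark}

\begin{question}
For fixed $p\geq1$ and $d\geq3$, what is the order of growth in $n$ of the least
number of generators of an $\fm$-primary ideal generated in degree $d$ whose
resolution is linear for $p$ steps?
\end{question}

\end{document}
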